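\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\title{A short proof of the existence and uniqueness of the pressure\\ in the Br\"odinger problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\pf}{{}_\#}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Diff}{\mathrm{D}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
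\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Pb}[Thm]{Problem}

\begin{document}
\maketitle

\begin{abstract}
In \cite{bar20}, Baradat proved that the incompressibility constraint of the Br\"odinger problem has a unique Lagrange multiplier, the pressure. We give a short proof of this theorem which needs no PDE reformulation. Each trajectory is translated by a small vector driven by a hidden angle, and both existence and uniqueness follow from one estimate on the entropy of the translated process.
\end{abstract}

\section*{Introduction}

\paragraph{Motivations.} Brenier's model \cite{bre89} represents an incompressible fluid by a probability measure on trajectories. The position is uniformly distributed at each time, the joint law of the two endpoints is given, and the mean kinetic action is minimized. Arnaudon, Cruzeiro, L\'eonard and Zambrini \cite{arn20} proposed to keep these constraints and to minimize instead the entropy relative to Brownian motion, as one does in the Schr\"odinger problem. The result is known as the \emph{Br\"odinger problem}. It converges to Brenier's model when the noise vanishes \cite{barmon20}.

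\paragraph{The pressure field.} In Brenier's model, the pressure is the derivative of the least action with respect to the prescribed density \cite{bre93,amb09}. It is computed by moving each trajectory $X_t$ to $X_t+\eps\xi(t,X_t)$, for a smooth vector field $\xi$. For Brownian trajectories, this deformation alters the quadratic variation in general, and the entropy becomes infinite. This is the obstacle to constructing a pressure in the Br\"odinger problem. It was overcome by Baradat \cite{bar20}, and our purpose is to give a more direct way around it.

\paragraph{Statement of the Br\"odinger problem.} Let $\T^d:=\R^d/\Z^d$, with its uniform probability $\Leb$, and let $X=(X_t)$ be the canonical process on $\Omega:=C^0([0,1];\T^d)$. A \emph{generalized flow} is a Borel probability measure on $\Omega$. For $\nu>0$, let $R^\nu$ be the law of the Brownian motion with generator $\frac\nu2\Delta$ and initial law $\Leb$. We write
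\[
\Hbar_\nu(Q):=\nu H(Q|R^\nu),
\]
where the relative entropy $H(Q|R)$ equals $\E_Q[\log(\mathrm{d}Q/\mathrm{d}R)]$ if $Q\ll R$, and $+\infty$ otherwise.

\begin{Pb}\label{pb.bro}
Let $\gamma$ be \emph{bistochastic}, that is, a probability measure on $\T^d\times\T^d$ with both marginals equal to $\Leb$. Minimize $\Hbar_\nu(P)$ over the generalized flows of finite entropy such that
\[
(X_0,X_1)\pf P=\gamma\qquad\mbox{and}\qquad X_t\pf P=\Leb\quad\mbox{for all }t\in[0,1].
\]
\end{Pb}

This problem has a solution exactly when $H(\gamma|\Leb\otimes\Leb)<+\infty$, and the solution is then unique \cite{arn20}.

\paragraph{Statement of the main result.} Let $\mathcal D_0$ be the space of those $\varphi\in\mathcal D((0,1)\times\T^d)$ such that $\int\varphi(t,x)\D x=0$ for every $t$. For $\varphi\in\mathcal D_0$, we call \emph{competitor for $\varphi$} any generalized flow $Q$ such that
\[
(X_0,X_1)\pf Q=\gamma\qquad\mbox{and}\qquad X_t\pf Q=(1+\varphi(t,\bullet))\Leb\quad\mbox{for all }t\in[0,1].
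\]
We will prove the main theorem of \cite{bar20}, which reads as follows.

\begin{Thm}[Baradat]\label{thm.main}
Let $\nu>0$, let $\gamma$ be bistochastic with $H(\gamma|\Leb\otimes\Leb)<+\infty$, and let $P$ solve Problem~\ref{pb.bro}. There is a distribution $p\in\mathcal D'((0,1)\times\T^d)$ such that
\begin{equation}\label{eq.main}
\Hbar_\nu(Q)\geq\Hbar_\nu(P)+\langle p,\varphi\rangle
\end{equation}
for every $\varphi\in\mathcal D_0$ and every competitor $Q$ for $\varphi$. It is unique up to the addition of a distribution depending on time only.
\end{Thm}

The proof in \cite{bar20} first treats a different problem, a multiphase fluid model penalized by the Fisher information, whose densities can be deformed by Dacorogna--Moser maps \cite{dac90}. The result is then carried back to path space. This second part conditions $P$ on its endpoints, localizes in time, and combines F\"ollmer's time reversal formula \cite{fol86}, a superposition principle for diffusions and a gluing of path measures. We know of no other proof; the PDE part has recently been adapted to spaces of couplings in \cite{cha26}. The proof below uses none of these steps, and accordingly does not address the multiphase model. Its stochastic tools are It\^o calculus and Girsanov's theorem, forward in time.

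\paragraph{Translating by a hidden angle.} Adding an absolutely continuous curve to a trajectory leaves its quadratic variation unchanged. The curve $t\mapsto\xi(t,X_t)$ is too rough for this, but it can be imitated \emph{in conditional mean}. We translate $X_t$ by a vector of size $\sigma$, which is a function of an auxiliary angle $\Theta_t$. This angle is absolutely continuous in time, while its conditional law given the past of $X$ has a bias of size $\lambda$ in the direction $\xi(t,X_t)$. With a suitable choice of bias, the density becomes exactly $1-\lambda\sigma\Div\xi$.

To leading order, the extra entropy is bounded by a quadratic form in $(\lambda,\sigma)$. Its $\lambda^2$ term is the cost of correlating the angle with the trajectory. Almost all of that cost is recovered when the angle is forgotten. We may then take $\sigma$ much smaller than $\lambda$, so that only the $\lambda\sigma$ term matters, and this term gives the pressure.

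Several ingredients have precedents. Adapted absolutely continuous shifts are the variations used in \cite{cru15}, and random translations vanishing at the endpoints are used in \cite{barmon20}. Processes which keep their law while a hidden variable has a prescribed conditional density appear in models of insider trading, see \cite{cam11}. The velocity of our angle is a flux divided by a density, as in Moser's argument \cite{mos65}.

\paragraph{Outline of the paper.} Section~\ref{sec.prelim} contains the notations and two facts relating entropy to kinetic energy. In Section~\ref{sec.pressure}, we state the main estimate, Lemma~\ref{lem.key}, and deduce Theorem~\ref{thm.main} from it. The estimate is proved in Section~\ref{sec.key}.

\section{Notations and preliminary results}\label{sec.prelim}

\subsection{Notations}

Increments of continuous paths in $\T^d$ are read in $\R^d$, by lifting. For a matrix $A$, we denote by ${}^t\!A$ its transpose and by $|A|$ its Hilbert--Schmidt norm. The spatial Jacobian matrix of a vector field $\xi$ is $\Diff\xi$.

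The space of angles is $\A:=(\R/2\pi\Z)^d$, and $\mathrm d\theta$ is its uniform probability measure. We will use the following map $S:\A\to\R^d$ and its Jacobian matrix $S'$:
\[
S(\theta):=\sqrt2\,(\sin\theta_1,\dots,\sin\theta_d),\qquad S'(\theta)=\sqrt2\,\diag(\cos\theta_1,\dots,\cos\theta_d).
\]
They satisfy
\begin{equation}\label{eq.moments}
\int S\D\theta=0,\qquad\int S\otimes S\D\theta=\int (S')^2\D\theta=\Id.
\end{equation}

A map $\Phi:\Omega\to\R^d$ is \emph{cylindrical} if it is a smooth function of finitely many positions $\omega_{t_1},\dots,\omega_{t_n}$. Such maps are dense in $L^2(P;\R^d)$ for any generalized flow $P$. Given a smooth $a:[0,1]\to\R$, we denote by $\Diff_a\Phi(\omega)$ the Jacobian matrix at $z=0$ of the map $z\in\R^d\mapsto\Phi(\omega+az)$.

\subsection{Entropy and kinetic energy}

Recall that $H(\bullet|R)$ is nonnegative, convex and narrowly lower semi-continuous, and that $H$ does not increase when both of its arguments are pushed forward by the same map. We also use the classical finite entropy form of Girsanov's theorem, see \cite{fol86} or \cite[Theorems~2.1 and~2.3]{leo12}.

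\begin{Thm}\label{thm.girsanov}
Let $P$ be a generalized flow with $X_0\pf P=\Leb$ and $\Hbar_\nu(P)<+\infty$, and let $(\F_t)$ be the $P$-augmented canonical filtration. Under $P$, there are a standard $(\F_t)$-Brownian motion $B$ and a progressively measurable process $b$ such that
\[
\mathrm dX_t=b_t\D t+\sqrt\nu\D B_t\qquad\mbox{and}\qquad\Hbar_\nu(P)=\frac12\,\E_P\int_0^1|b_t|^2\D t.
\]
\end{Thm}

In a larger filtration, the energy of the drift is only an upper bound for the entropy, see for instance \cite{leh13}. The next lemma improves this bound by a term which is the usual variational lower bound on the mutual information between $Y$ and $\Theta_0$, as in \cite{barb03}.

\begin{Lem}\label{lem.entropy}
On a filtered probability space with probability $\QQ$, let $Y$ be a $\T^d$-valued process with $\mathrm dY_t=\beta_t\D t+\sqrt\nu\D W_t$, where $W$ is a standard Brownian motion of the filtration and $\beta\in L^2(\mathrm dt\otimes\QQ)$ is progressively measurable. Let $\Theta_0$ be a random angle such that $(Y_0,\Theta_0)$ is measurable at time $0$ and uniform on $\T^d\times\A$. Let $k:\Omega\times\A\to[1/2,2]$ be continuous, with $\int k(\omega,\theta)\D\theta=1$ for all $\omega$. Then
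\begin{equation}\label{eq.entropy}
\Hbar_\nu(Y\pf\QQ)\leq\frac12\,\E_\QQ\int_0^1|\beta_t|^2\D t-\nu\,\E_\QQ\big[\log k(Y,\Theta_0)\big].
\end{equation}
\end{Lem}

\begin{proof}
Suppose first that $\beta$ is bounded. By Girsanov's theorem, $(Y,\Theta_0)$ has law $R^\nu\otimes\mathrm d\theta$ under
\[
\QQ':=\exp\Big(-\frac1{\sqrt\nu}\int_0^1\beta_t\cdot\mathrm dW_t-\frac1{2\nu}\int_0^1|\beta_t|^2\D t\Big)\,\QQ.
\]
Hence $\QQ'':=k(Y,\Theta_0)\,\QQ'$ is a probability under which $Y$ has law $R^\nu$. It follows that $\Hbar_\nu(Y\pf\QQ)\leq\nu H(\QQ|\QQ'')$, which is \eqref{eq.entropy}. In general, replace $\beta$ by $\beta\mathbf 1_{|\beta|\leq n}$. The corresponding processes converge uniformly to $Y$ almost surely, and we pass to the limit by lower semi-continuity on the left and dominated convergence on the right.
\end{proof}

\section{Existence and uniqueness of the pressure}\label{sec.pressure}

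From now on, $\nu$, $\gamma$ and $P$ are as in Theorem~\ref{thm.main}, and $b$, $B$ are given by Theorem~\ref{thm.girsanov}.

\subsection{The optimal value under a modified density}

For $\varphi\in\mathcal D_0$, set
\[
V(\varphi):=\inf\big\{\Hbar_\nu(Q)\ :\ Q\mbox{ is a competitor for }\varphi\big\}\in[0,+\infty].
\]
Then $V(0)=\Hbar_\nu(P)$. The function $V$ is convex, because the entropy is convex and the constraints are affine. Everything else we need to know about it is contained in the following estimate.

\begin{Lem}\label{lem.key}
Let $I\subset(0,1)$ be a compact interval, $\xi$ a smooth vector field supported in $I\times\T^d$, $a\in\mathcal D((0,1))$ a function equal to $1$ near $I$, and $\Phi$ a cylindrical map. Write $L_t:=\partial_t+b_t\cdot\nabla_x+\frac\nu2\Delta_x$ and
\[
M:=\sqrt\nu\int_0^1\Diff\xi(t,X_t)\D B_t\in L^2(P;\R^d),\qquad
\ell(\Phi):=\E_P\Big[\int_0^1b_t\cdot L_t\xi(t,X_t)\D t-\nu\tr\Diff_a\Phi\Big].
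\]
Then, for real numbers $\lambda,\sigma$ with $\eta:=|\lambda|+|\sigma|\to0$,
\begin{equation}\label{eq.key}
V(-\lambda\sigma\Div\xi)\leq V(0)+\lambda\sigma\,\ell(\Phi)+\frac{d\,\sigma^2}{2}\|\dot a\|_{L^2}^2+\frac{\nu\lambda^2}{2}\|M-\Phi\|_{L^2(P)}^2+O(\eta^3).
\end{equation}
\end{Lem}

\subsection{Proof of Theorem \ref{thm.main} using Lemma \ref{lem.key}}

Any $\varphi\in\mathcal D_0$ is supported in some $I\times\T^d$, and equals $-\Div\xi$ for the field $\xi:=\nabla(-\Delta)^{-1}\varphi$. This field is smooth and supported in $I\times\T^d$, and Fourier series give $\|\xi\|_{C^2}\leq C_d\|\varphi\|_{C^{d+2}}$. By Lemma~\ref{lem.key}, $V(\eps\varphi)$ is finite for small $\eps$ of either sign. Since $V$ is convex, the directional derivative
\[
V'(\varphi):=\lim_{\eps\downarrow0}\frac{V(\eps\varphi)-V(0)}{\eps}
\]
exists in $\R$, is positively homogeneous and subadditive in $\varphi$, and satisfies $V(\varphi)\geq V(0)+V'(\varphi)$.

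\paragraph{The derivative is linear.} For $r>0$, apply \eqref{eq.key} with $\sigma=r\sqrt\eps$ and $\lambda=\pm\sqrt\eps/r$. Letting $\eps\downarrow0$, and then taking the infimum over $r$, we find
\begin{equation}\label{eq.twosided}
V'(\pm\varphi)\leq\pm\,\ell(\Phi)+\sqrt{d\,\nu}\;\|\dot a\|_{L^2}\|M-\Phi\|_{L^2(P)}.
\end{equation}
The term $\ell(\Phi)$ cancels in the sum of these two inequalities. As $\Phi$ can be taken arbitrarily close to $M$, we get $V'(\varphi)+V'(-\varphi)\leq0$, and subadditivity gives the reverse inequality. So $V'$ is odd as well as sublinear, hence linear.

\paragraph{Existence.} Taking $\Phi=0$ in \eqref{eq.twosided} gives $|V'(\varphi)|\leq C\|\xi\|_{C^2}\leq CC_d\|\varphi\|_{C^{d+2}}$, with the same $C$ for all $\varphi$ supported in $I\times\T^d$. For $f\in\mathcal D((0,1)\times\T^d)$, write $\bar f(t):=\int f(t,x)\D x$. The bound shows that
\[
\langle p,f\rangle:=V'(f-\bar f)
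\]
defines a distribution. If $Q$ is a competitor for $\varphi$, then $\Hbar_\nu(Q)\geq V(\varphi)\geq V(0)+V'(\varphi)$, which is \eqref{eq.main}.

\paragraph{Uniqueness.} If $\tilde p$ also satisfies \eqref{eq.main}, then $V(\eps\varphi)\geq V(0)+\eps\langle\tilde p,\varphi\rangle$ for all $\eps>0$ and $\varphi\in\mathcal D_0$. Thus $\langle\tilde p,\varphi\rangle\leq\langle p,\varphi\rangle$, and changing $\varphi$ into $-\varphi$ gives equality. Consequently $\langle\tilde p-p,f\rangle=\langle\tilde p-p,\bar f\rangle$ for all $f$, which means that $\tilde p-p$ depends on time only. \qed

\begin{Rem}
Inequality \eqref{eq.twosided} holds for every test field $\xi$ with $\varphi=-\Div\xi$. It therefore yields a formula for the pressure: $\langle\nabla p,\xi\rangle=\lim_n\ell(\Phi_n)$ for any cylindrical maps $\Phi_n$ converging to $M$ in $L^2(P)$.
\end{Rem}

\section{Proof of Lemma \ref{lem.key}}\label{sec.key}

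We build a competitor in Steps 1 and 2, and then expand the two terms of \eqref{eq.entropy}. Throughout, $\eta$ is small. The constants in $O(\cdot)$ are deterministic and depend only on $d$, $\nu$, $P$, $\xi$, $a$ and $\Phi$.

\paragraph{\underline{Step 1}: The hidden angle.} For $(t,x,\theta)\in[0,1]\times\T^d\times\A$, define
\[
j(t,x,\theta):=S'(\theta)\,\xi\big(t,x+\sigma S(\theta)\big),\qquad\rho:=1-\lambda\Div_\theta j.
\]
The function $\rho$ is smooth, $\rho=1+O(\eta)\geq1/2$, and $\int\rho\D\theta=1$. For $t\notin I$ we have $\rho=1$. Explicitly,
\begin{equation}\label{eq.rho}
\rho(t,x,\theta)=1+\lambda\,S(\theta)\cdot\xi(t,y)-\lambda\sigma\tr\big(S'(\theta)^2\,\Diff\xi(t,y)\big),\qquad\mbox{where }y=x+\sigma S(\theta).
\end{equation}
We want an angle whose conditional density given $\F_t$ is $\rho(t,X_t,\bullet)$. To this end, introduce the random fields
\[
u_t(\theta):=\frac{\nabla_x\rho}{\rho}(t,X_t,\theta),\qquad v_t(\theta):=\lambda\,\frac{L_tj}{\rho}(t,X_t,\theta).
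\]
They vanish for $t\notin I$, and satisfy
\begin{equation}\label{eq.uv}
u_t(\theta)=\lambda\,{}^t\Diff\xi(t,X_t)\,S(\theta)+O(\eta^2),\qquad\|v_t\|_{C^2(\A)}=O(\eta)\,(1+|b_t|).
\end{equation}

We work on $\Omega\times\A$ with the probability $\PP:=P\otimes\mathrm d\theta$. The second coordinate is called $\Theta_0$ and is added to the filtration at time $0$, so that $B$ remains a Brownian motion. For $P$-almost every path, $\int_0^1\|v_t\|_{C^2}\D t$ is finite. The ordinary differential equation
\[
\dot\Theta_t=v_t(\Theta_t)
\]
thus defines an adapted, absolutely continuous process. For a fixed path, $\Theta_0\mapsto\Theta_t$ is a diffeomorphism of $\A$, whose Jacobian determinant is $J_t=\exp\int_0^t\Div_\theta v_s(\Theta_s)\D s$ by Liouville's formula.

Set $Z_t:=\rho(t,X_t,\Theta_t)\,J_t$, so that $Z_0=1$. It\^o's formula gives
\[
\mathrm dZ_t=J_t\big\{L_t\rho+\Div_\theta(\rho\,v_t)\big\}(t,X_t,\Theta_t)\D t+\sqrt\nu\,Z_t\,u_t(\Theta_t)\cdot\mathrm dB_t.
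\]
Since $b_t$ does not depend on $\theta$, we have $L_t\rho=-\lambda\Div_\theta L_tj$, and the term in braces vanishes. Hence
\begin{equation}\label{eq.Z}
\mathrm dZ_t=\sqrt\nu\,Z_t\,u_t(\Theta_t)\cdot\mathrm dB_t.
\end{equation}
As $u$ is bounded, $Z$ is a positive martingale and $\QQ:=Z_1\PP$ is a probability. Let $f\geq0$ be a function on $\Omega\times\A$, measurable for the product of $\F_t$ and the Borel $\sigma$-field of $\A$. The change of variables $\Theta_0\mapsto\Theta_t$ gives
\begin{equation}\label{eq.conditional}
\E_\QQ\big[f(X,\Theta_t)\big]=\E_\PP\big[Z_t\,f(X,\Theta_t)\big]=\E_P\int f(X,\theta)\,\rho(t,X_t,\theta)\D\theta,
\end{equation}
which is the property we wanted.

\paragraph{\underline{Step 2}: The competitor.} Let $Q$ be the law under $\QQ$ of the process
\[
Y_t:=X_t+\sigma a(t)\,S(\Theta_t).
\]
By \eqref{eq.conditional} at $t=1$, the law of $X$ under $\QQ$ is still $P$. Since $a(0)=a(1)=0$, the law of $(Y_0,Y_1)$ is $\gamma$.

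By \eqref{eq.conditional} and the incompressibility of $P$, the pair $(X_t,\Theta_t)$ has density $\rho(t,\bullet,\bullet)$ under $\QQ$. So $Y_t$ has density
\[
y\longmapsto\int\rho\big(t,y-\sigma a(t)S(\theta),\theta\big)\D\theta=1-\lambda\sigma\Div\xi(t,y).
\]
Indeed, both sides equal $1$ for $t\notin I$, while for $t\in I$ we have $a(t)=1$ and the identity follows from \eqref{eq.rho} and \eqref{eq.moments}. Thus $Q$ is a competitor for $-\lambda\sigma\Div\xi$.

By \eqref{eq.Z} and Girsanov's theorem, $W_t:=B_t-\sqrt\nu\int_0^tu_s(\Theta_s)\D s$ is a Brownian motion under $\QQ$. As $a(t)v_t=v_t$, we have
\[
\mathrm dY_t=\big(b_t+h_t(\Theta_t)\big)\D t+\sqrt\nu\D W_t,\qquad\mbox{where }h_t:=\nu u_t+\sigma\dot a(t)S+\sigma S'v_t.
\]
This drift is $O(1)(1+|b_t|)$, hence square integrable under $\QQ$, and $(Y_0,\Theta_0)$ is uniform because $Z_0=1$. Lemma~\ref{lem.entropy} therefore applies with $k(\omega,\theta):=1+\lambda S(\theta)\cdot\Phi(\omega)$, and gives
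\begin{equation}\label{eq.split}
V(-\lambda\sigma\Div\xi)\leq\mathcal K-\nu\,\mathcal I,\qquad
\mathcal K:=\frac12\,\E_\QQ\int_0^1|b_t+h_t(\Theta_t)|^2\D t,\qquad
\mathcal I:=\E_\QQ\big[\log k(Y,\Theta_0)\big].
\end{equation}

\paragraph{\underline{Step 3}: Expansion of $\mathcal K$.} Abbreviate $\rho(t,X_t,\bullet)$ to $\rho_t$. By \eqref{eq.conditional} and Theorem~\ref{thm.girsanov},
\[
\mathcal K=V(0)+\E_P\int_0^1\Big\{b_t\cdot\int h_t\,\rho_t\D\theta+\frac12\int|h_t|^2\rho_t\D\theta\Big\}\D t.
\]
The first two terms of $h_t$ have zero mean against $\rho_t$. Indeed $\int\nabla_x\rho\D\theta=0$, and $\rho_t=1$ whenever $\dot a(t)\neq0$. So by \eqref{eq.moments},
\[
\int h_t\,\rho_t\D\theta=\lambda\sigma\int(S')^2\,L_t\xi(t,X_t+\sigma S)\D\theta=\lambda\sigma\,L_t\xi(t,X_t)+O(\eta^3)(1+|b_t|).
\]
Next, \eqref{eq.uv} gives $h_t=\nu\lambda\,{}^t\Diff\xi(t,X_t)S+\sigma\dot a(t)S+O(\eta^2)(1+|b_t|)$. Using $\dot a\,\Diff\xi=0$, $\rho_t=1+O(\eta)$ and \eqref{eq.moments}, we get
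\[
\int|h_t|^2\rho_t\D\theta=\nu^2\lambda^2|\Diff\xi(t,X_t)|^2+d\,\sigma^2\dot a(t)^2+O(\eta^3)(1+|b_t|^2).
\]
By It\^o's isometry, $\E_P|M|^2=\nu\,\E_P\int_0^1|\Diff\xi(t,X_t)|^2\D t$. Since $b\in L^2(\mathrm dt\otimes P)$, we obtain
\begin{equation}\label{eq.K}
\mathcal K=V(0)+\lambda\sigma\,\E_P\int_0^1b_t\cdot L_t\xi(t,X_t)\D t+\frac{d\,\sigma^2}2\|\dot a\|_{L^2}^2+\frac{\nu\lambda^2}2\,\E_P|M|^2+O(\eta^3).
\end{equation}

\paragraph{\underline{Step 4}: Expansion of $\mathcal I$.} We write $\mathcal I=\E_\PP[Z_1\log k(Y,\Theta_0)]$ and expand both factors. Set $S_0:=S(\Theta_0)$, and denote by $O_2(\eta^n)$ any random variable whose norm in $L^2(\PP)$ is $O(\eta^n)$, uniformly in $t$. By \eqref{eq.uv},
\begin{equation}\label{eq.frozen}
S(\Theta_t)=S_0+O_2(\eta),\qquad u_t(\Theta_t)=\lambda\,{}^t\Diff\xi(t,X_t)\,S_0+O_2(\eta^2).
\end{equation}
By \eqref{eq.Z}, $\E_\PP[(Z_t-1)^2]\leq\exp(\nu\|u\|_\infty^2)-1=O(\eta^2)$, and so $(Z_t-1)\,u_t(\Theta_t)=O_2(\eta^2)$. Integrating \eqref{eq.Z}, and using \eqref{eq.frozen} and It\^o's isometry, we deduce
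\[
Z_1=1+\lambda\,S_0\cdot M+O_2(\eta^2).
\]
For the other factor, Taylor's formula and \eqref{eq.frozen} give $\Phi(Y)=\Phi+\sigma(\Diff_a\Phi)S_0+O_2(\eta^2)$, where $\Phi$ and $\Diff_a\Phi$ written without argument are evaluated at $X$. As $\Phi$ is bounded, it follows that
\[
\log k(Y,\Theta_0)=\lambda\,S_0\cdot\Phi+\lambda\sigma\,S_0\cdot(\Diff_a\Phi)S_0-\frac{\lambda^2}2(S_0\cdot\Phi)^2+O_2(\eta^3).
\]
We multiply these two expansions and bound the remainders by the Cauchy--Schwarz inequality. Under $\PP$, the angle $\Theta_0$ is uniform and independent of $(X,M)$, so \eqref{eq.moments} yields
\begin{equation}\label{eq.I}
\mathcal I=\lambda\sigma\,\E_P\big[\tr\Diff_a\Phi\big]+\lambda^2\,\E_P\Big[M\cdot\Phi-\frac12|\Phi|^2\Big]+O(\eta^3).
\end{equation}

\paragraph{\underline{Step 5}: Conclusion.} Insert \eqref{eq.K} and \eqref{eq.I} into \eqref{eq.split}. The terms in $\lambda\sigma$ add up to $\lambda\sigma\,\ell(\Phi)$, and the terms in $\lambda^2$ form the square $\frac{\nu\lambda^2}2\,\E_P|M-\Phi|^2$. This is \eqref{eq.key}. \qed

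\end{document}
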